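\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Uniqueness of highest weight structures]{Uniqueness of highest weight structures for arbitrary weight posets}
\author{Claude}
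\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without finiteness assumptions, that two highest weight structures on a category with a duality can only differ along chains of type $\mZ$ on which their orders are opposite. Consequently, a weight poset forces uniqueness if and only if it contains no such chain. We also treat properly stratified categories, prove that tilting objects of finite projective dimension do not depend on the structure, and give a uniqueness criterion for lower finite categories without duality.
\end{abstract}

\maketitle

\section*{Introduction}

Coulembier proved in \cite{Co1} that a finite or upper finite highest weight category with a simple preserving duality determines its standard objects, and observed that this fails for essentially finite categories. In \cite[Theorem~4.2.1 and \S 4.4]{Co2} he established uniqueness for lower finite categories. Mazorchuk and Persson Westin \cite{MPW} extended the finite case to stratified algebras. For essentially finite categories, Hirota \cite{Hi} recently showed that the tilting objects are still unique, provided that they have finite projective dimension and the finitistic dimension is finite.

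The uniqueness proofs in \cite{Co1,Co2,MPW} are inductions starting from the maximal or from the minimal weights. Here we determine for exactly which posets uniqueness holds. We allow any Grothendieck category, any partial order and costandard objects of infinite length. Our main result, Theorem~\ref{ThmMain}, states that if two highest weight structures on a category with duality have different costandard objects at a weight $\lambda_0$, then there is a chain
$$\cdots<\lambda_{-1}<\lambda_0<\lambda_1<\cdots$$
for the first order which is reversed by the second. It follows that \emph{all highest weight categories with duality and a given weight poset have a unique highest weight structure if and only if that poset does not contain a copy of $\mZ$}. This contains the finite, upper finite and lower finite theorems. As the result applies to one weight at a time, it also identifies canonical costandard objects in categories with several structures. Of the duality we only use a symmetry between composition factors, which we call reversibility.

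The key point is that a costandard object for one structure is never properly contained in a costandard object for another. In the lower finite case this can be read off from \cite[Remark~4.2.4]{Co2}, which was our starting point. It forces a discrepancy at one weight to spread both upwards and downwards.

We add three complements. First, the main theorem holds for properly stratified categories with interval finite posets and costandard objects of finite length. This extends \cite[Theorem~2]{MPW} to infinitely many weights. Secondly, in an essentially finite category with duality, a tilting object of finite projective dimension is tilting for every structure. Hence \cite[Theorem~1.1]{Hi} holds without its assumption on the finitistic dimension. Thirdly, we drop the duality in the lower finite setting and give a necessary and sufficient condition for a category and all its subquotients by finite ideals to have a unique structure. One might hope to decide uniqueness for the category alone by trying to exchange two neighbouring weights. We show that this is impossible, by means of a counterexample to \cite[Theorem~1.1]{Go}.

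Section~\ref{Prel} fixes the setting. Section~\ref{SecUniq} contains the main theorem and its stratified version. Tilting objects are the subject of Section~\ref{SecTilt}, and categories without duality that of Section~\ref{SecNo}. The examples, including those which prove optimality, are collected in Section~\ref{SecExam}.

\section{Preliminaries}\label{Prel}

\subsection{Weights}
Let $\bA$ be a Grothendieck category. We label its simple objects as $L(\lambda)$, for $\lambda\in\Lambda$, and write $I(\lambda)$ for their injective hulls. Every non-zero subobject of $I(\lambda)$ thus contains $L(\lambda)$.

\subsubsection{} For $X\in\bA$, let $[X:L(\lambda)]\in\mN\cup\{\infty\}$ be the supremum, over all finite filtrations of $X$, of the number of quotients isomorphic to $L(\lambda)$. This is additive on short exact sequences. The set of {\bf weights} of $X$ is
$$\wt X\,:=\,\{\lambda\mid [X:L(\lambda)]\neq0\}\,=\,\{\lambda\mid \Hom(X,I(\lambda))\neq0\}.$$
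By the second description, a weight of a sum of subobjects is a weight of one of them. For $\Sigma\subset\Lambda$ there is therefore a largest subobject $I_\Sigma(\lambda)\subset I(\lambda)$ with all weights in $\Sigma$. If $\wt X\subset\Sigma$, then every morphism $X\to I(\lambda)$ has its image in $I_\Sigma(\lambda)$.

\subsection{Highest weight orders}
For a partial order $\le$ on $\Lambda$ we set
$$\nabla(\lambda):=I_{\{\mu\mid\mu\le\lambda\}}(\lambda),\qquad Q(\lambda):=I(\lambda)/\nabla(\lambda),\qquad m(\lambda):=[\nabla(\lambda):L(\lambda)].$$
For a second order $\le'$ we write $\nabla'(\lambda)$, $m'(\lambda)$ and so on. A {\bf $\nabla$-flag} is a finite filtration with quotients of the form $\nabla(\mu)$, and the $\mu$ which occur are its {\bf labels}.

\begin{definition}\label{DefHW}
The order $\le$ is {\bf stratifying} if, for all $\lambda\in\Lambda$, we have $m(\lambda)<\infty$ and $Q(\lambda)$ is a directed union of subobjects which have a $\nabla$-flag with all labels $>\lambda$. It is a {\bf highest weight order} if moreover $m(\lambda)=1$ for all $\lambda$.

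Two such orders are {\bf equivalent} if $\nabla(\lambda)\simeq\nabla'(\lambda)$ for all $\lambda$. A {\bf highest weight structure} is an equivalence class of highest weight orders.
\end{definition}

Comparing weights shows that $\nabla(\lambda)\simeq\nabla'(\lambda)$ if and only if they are equal inside $I(\lambda)$.

\begin{example}
A {\bf finite length category} over a field $k$ is an essentially small $k$-linear abelian category $\bC$ whose objects have finite length and whose morphism spaces have finite dimension. By orders and structures on $\bC$ we mean those on the Grothendieck category $\Ind\bC$. Definition~\ref{DefHW} then covers all highest weight structures on $\Ind\bC$ in the sense of \cite[Definition~3.1]{CPS}, as well as the finite, essentially finite and lower finite highest weight categories of \cite{BS,Co2}. The upper finite categories of \cite{BS} are covered by letting $\bA$ consist of all modules over the corresponding locally unital algebra.
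\end{example}

\begin{lemma}\label{LemBasic}
Let $\le$ be a stratifying order and $\lambda\in\Lambda$.
\begin{enumerate}
\item Every non-zero subobject of $Q(\lambda)$ contains some $L(\mu)$ with $\mu>\lambda$.
\item If $X$ has no weight $>\lambda$, then $\Hom(X,Q(\lambda))=0=\Ext^1(X,\nabla(\lambda))$.
\item Every extension of $\le$ is a stratifying order equivalent to $\le$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-zero $Y\subset Q(\lambda)$ meets one of the subobjects in Definition~\ref{DefHW}. Its intersection with the first term of the flag that it meets embeds into some $\nabla(\mu)$ with $\mu>\lambda$. This gives (1). Part (2) follows, as $\Ext^1(X,\nabla(\lambda))$ is a quotient of $\Hom(X,Q(\lambda))$. If $\le'$ extends $\le$, then $\nabla'(\lambda)$ contains $\nabla(\lambda)$ and has no weight $>\lambda$, so the two are equal by (2).
\end{proof}

\subsection{Dualities}

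\begin{definition}
\begin{enumerate}
\item A {\bf duality} on $\bA$ consists of a full additive subcategory $\bB$, closed under subquotients and such that each $I(\lambda)$ is a sum of subobjects in $\bB$, and an anti-autoequivalence $\Psi$ of $\bB$ with $\Psi L(\lambda)\simeq L(\lambda)$ for all $\lambda$.
\item We call $\bA$ {\bf reversible} if, for all $\Sigma\subset\Lambda$ and $\lambda,\mu\in\Sigma$,
$$\mu\in\wt I_\Sigma(\lambda)\quad\Rightarrow\quad\lambda\in\wt I_\Sigma(\mu).$$
\end{enumerate}
\end{definition}

The usual simple preserving dualities correspond to $\bB=\bC\subset\Ind\bC$ or, in the upper finite case, to the subcategory of locally finite dimensional modules.

\begin{lemma}\label{LemRev}
A category with a duality is reversible.
\end{lemma}
\begin{proof}
Note that $\Psi$ is exact and preserves weights. If $\mu\in\wt I_\Sigma(\lambda)$, then $\mu$ is a weight of some $M\subset I_\Sigma(\lambda)$ in $\bB$. So there is a non-zero morphism $\Psi M\to I(\mu)$, and its image $N$ lies in $I_\Sigma(\mu)$. As $\Psi^{-1}N$ is a non-zero subobject of $M$, it contains $L(\lambda)$. Hence $\lambda\in\wt N$.
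\end{proof}

\subsubsection{}\label{FL} Now let $\bC$ be a finite length category with a $k$-linear simple preserving anti-autoequivalence $\Psi$. By \cite[Theorem~2.2.1]{Co2}, extension groups in $\bC$ agree with those in $\Ind\bC$, and for $X\in\bC$ the functors $\Ext^i(X,-)$ commute with direct limits of objects of $\bC$.

\begin{lemma}\label{LemExt}
Let $\le$ be a stratifying order on $\bC$ with all $\nabla(\lambda)$ in $\bC$, and set $\Delta(\lambda):=\Psi\nabla(\lambda)$. Take $X\in\bC$ and $\lambda,\mu\in\Lambda$.
\begin{enumerate}
\item If $X$ has no weight $>\lambda$, then $\Ext^i(X,\nabla(\lambda))=0$ for $i>0$.
\item We have $\Ext^i(\Delta(\mu),\nabla(\lambda))=0$ for $i>0$.
\item If $\le$ is interval finite, then $\Ext^\bullet(X,\nabla(\lambda))$ has finite total dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i>0$, the group $\Ext^i(X,\nabla(\lambda))$ is a quotient of $\varinjlim_F\Ext^{i-1}(X,F)$, where $F$ runs over the subobjects of $Q(\lambda)$ in Definition~\ref{DefHW}. So (1) follows by induction from the case $i=1$ in Lemma~\ref{LemBasic}(2). Part (2) is a case of (1) unless $\mu>\lambda$. If $\mu>\lambda$, we apply (1) to the isomorphic group $\Ext^i(\Psi^{-1}\nabla(\lambda),\nabla(\mu))$.

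For (3), apply $\Hom(\Delta(\mu),-)$ to the preimage of $F$ in $I(\lambda)$. By (2), we see that $\nabla(\mu)$ occurs at most $n_\mu:=\dim\Hom(\Delta(\mu),I(\lambda))<\infty$ times in the flag of $F$. We may assume $X=L(\kappa)$. Then $e(\lambda):=\dim\Ext^\bullet(X,\nabla(\lambda))$ vanishes unless $\lambda\le\kappa$, by (1), and
$$e(\lambda)\;\le\;\dim\Hom(X,\nabla(\lambda))+\sum_{\lambda<\mu\le\kappa}n_\mu\, e(\mu).$$
We conclude by induction on the size of the interval $[\lambda,\kappa]$.
\end{proof}

\section{Uniqueness for arbitrary posets}\label{SecUniq}

\subsection{The main theorem}
A {\bf $\mZ$-chain} in a poset is a family $(\lambda_i)_{i\in\mZ}$ with $\lambda_i<\lambda_{i+1}$ for all $i$.

\begin{theorem}\label{ThmMain}
Let $\bA$ be a reversible Grothendieck category, for instance one with a duality, and let $\le$ and $\le'$ be highest weight orders. For $\lambda\in\Lambda$, we have $\nabla(\lambda)\not\simeq\nabla'(\lambda)$ if and only if there are distinct weights $(\lambda_i)_{i\in\mZ}$ with $\lambda_0=\lambda$ and
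$$[\nabla(\lambda_{i+1}):L(\lambda_i)]\neq0\neq[\nabla'(\lambda_i):L(\lambda_{i+1})],\qquad\mbox{for all $i\in\mZ$.}$$
These weights form a $\mZ$-chain for $\le$ which is reversed by $\le'$.
\end{theorem}

We prove the theorem in Section~\ref{SecProof}. It settles which posets force uniqueness.

\begin{corollary}\label{CorPoset}
For an element $\lambda$ of a poset $(\Lambda,\le)$, the following are equivalent.
\begin{enumerate}
\item No $\mZ$-chain passes through $\lambda$.
\item In every reversible Grothendieck category which has $(\Lambda,\le)$ as a highest weight order, all highest weight structures have the same costandard object at $\lambda$.
\item The same holds in every such category of the form $\Ind\bC$, for a finite length category $\bC$ with a duality and enough projective objects.
\end{enumerate}
In particular, $(\Lambda,\le)$ forces uniqueness of the highest weight structure on categories with duality if and only if it contains no $\mZ$-chain.
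\end{corollary}
\begin{proof}
Theorem~\ref{ThmMain} shows that (1) implies (2), and Lemma~\ref{LemRev} that (2) implies (3). If (1) fails, a counterexample to (3) is given in \ref{ExSharp}.
\end{proof}

\begin{remark}
Condition (1) says that the weights below $\lambda$ satisfy the descending chain condition, or those above $\lambda$ satisfy the ascending chain condition. It holds for all $\lambda$ if $\le$ is lower finite or upper finite. Nothing is required of the competing order $\le'$. The theorem also shows that two structures on a reversible category coincide as soon as they agree at all but finitely many weights.
\end{remark}

\subsection{Comparing costandard objects}\label{SecProof}
In the next two lemmata, $\bA$ is reversible and $\le$, $\le'$ are stratifying orders. We fix $\lambda\in\Lambda$ and set
$$\Sigma:=\{\nu\in\Lambda\mid \nu\le\lambda\mbox{ and }\nu\le'\lambda\}.$$

\begin{lemma}\label{LemStep}
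If $\nabla'(\lambda)\not\subset\nabla(\lambda)$, then there is $\mu\in\wt\nabla'(\lambda)$ with $\mu>\lambda$ and $\mu<'\lambda$, such that $L(\mu)$ embeds into $Q(\lambda)$ and $\lambda$ is a weight of $I_{\Sigma\cup\{\mu\}}(\mu)\subset\nabla(\mu)$.
\end{lemma}
\begin{proof}
The image of $\nabla'(\lambda)$ in $Q(\lambda)$ is non-zero, so by Lemma~\ref{LemBasic}(1) it contains some $L(\mu)$ with $\mu>\lambda$. Being a weight of $\nabla'(\lambda)$ different from $\lambda$, it satisfies $\mu<'\lambda$. The preimage of $L(\mu)$ in $\nabla'(\lambda)$ is an extension of $L(\mu)$ by $\nabla(\lambda)\cap\nabla'(\lambda)$, so its weights lie in $\Sigma\cup\{\mu\}$. Thus $\mu$ is a weight of $I_{\Sigma\cup\{\mu\}}(\lambda)$. By reversibility, $\lambda$ is a weight of $I_{\Sigma\cup\{\mu\}}(\mu)$. This object lies in $\nabla(\mu)$ because $\nu\le\lambda<\mu$ for all $\nu\in\Sigma$.
\end{proof}

\begin{lemma}\label{LemKey}
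If $\nabla(\lambda)\subsetneq\nabla'(\lambda)$, then $m(\lambda)<m'(\lambda)$.
\end{lemma}
\begin{proof}
Take $\mu$ as in Lemma~\ref{LemStep} and set $E:=I_{\Sigma\cup\{\mu\}}(\mu)$, so that $[E:L(\mu)]\le m(\mu)<\infty$. Among the subobjects $N\subset E$ with $\lambda\in\wt N$, choose one for which $[N:L(\mu)]$ is minimal.

We claim that $[N:L(\mu)]=1$. Otherwise there is a non-zero morphism $N\to N/L(\mu)\to E$. Its kernel and its image are subobjects of $E$ which both contain $L(\mu)$. Hence $L(\mu)$ has smaller multiplicity in each of them than in $N$. One of them has $\lambda$ as a weight, which contradicts minimality.

It follows that $\wt(N/L(\mu))\subset\Sigma$. The copy of $L(\mu)$ in $Q(\lambda)$ lies in a subobject $F$ which has a $\nabla$-flag with labels $>\lambda$. Lemma~\ref{LemBasic}(2) gives
$$\Ext^1(N/L(\mu),F)=0,$$
so $L(\mu)\hookrightarrow F$ extends to a morphism $N\to F$. This is a monomorphism, since its kernel does not contain $L(\mu)$. Let $\widetilde N\subset I(\lambda)$ be the preimage of $N\subset Q(\lambda)$, so that we have a short exact sequence
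$$0\to\nabla(\lambda)\to\widetilde N\to N\to0.$$
Our assumption implies $\wt\nabla(\lambda)\subset\Sigma$. All weights of $\widetilde N$ therefore lie in $\Sigma\cup\{\mu\}$, and so are $\le'\lambda$. Hence $\widetilde N\subset\nabla'(\lambda)$ and $m'(\lambda)\ge m(\lambda)+[N:L(\lambda)]>m(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Given weights as in the theorem, $\lambda_1>\lambda$ is a weight of $\nabla'(\lambda)$ and not of $\nabla(\lambda)$.

Conversely, set $U:=\{\kappa\mid\nabla(\kappa)\neq\nabla'(\kappa)\}$ and take $\kappa\in U$. Since $m(\kappa)=1=m'(\kappa)$, Lemma~\ref{LemKey} shows that neither of $\nabla(\kappa)$ and $\nabla'(\kappa)$ contains the other. Lemma~\ref{LemStep} then provides $\kappa^+$ with
$$\kappa^+>\kappa,\qquad \kappa^+<'\kappa,\qquad \kappa\in\wt\nabla(\kappa^+),\qquad\kappa^+\in\wt\nabla'(\kappa).$$
As $\kappa$ cannot be a weight of $\nabla'(\kappa^+)$, we have $\kappa^+\in U$. Exchanging the two orders yields $\kappa^-\in U$ with $\kappa^-<\kappa$, $\kappa\in\wt\nabla'(\kappa^-)$ and $\kappa^-\in\wt\nabla(\kappa)$. Starting from $\lambda_0=\lambda\in U$, we can thus define $\lambda_{i+1}:=\lambda_i^+$ for $i\ge0$ and $\lambda_{i-1}:=\lambda_i^-$ for $i\le0$.
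\end{proof}

\subsection{Properly stratified categories}
Let $(\bC,\Psi)$ be as in \ref{FL}.

\subsubsection{} We call a stratifying order on $\bC$ {\bf proper} if it is interval finite and each $\nabla(\lambda)$ has a finite filtration whose quotients are all isomorphic to one object $\overline\nabla(\lambda)\in\bC$ with $[\overline\nabla(\lambda):L(\lambda)]=1$. This covers the standardly stratified algebras with duality of \cite[\S 2]{MPW}, and the essentially finite and lower finite fibered highest weight categories of \cite{BS} with duality.

\begin{theorem}\label{ThmStrat}
The conclusion of Theorem~\ref{ThmMain} holds for any two proper orders $\le$ and $\le'$ on $\bC$. In particular, they are equivalent if one of them has no $\mZ$-chain.
\end{theorem}
\begin{proof}
Multiplicity one was only used to exclude proper inclusions between costandard objects. By Lemma~\ref{LemKey} and symmetry, it thus suffices to show that $\nabla(\lambda)\subset\nabla'(\lambda)$ implies that $m'(\lambda)$ divides $m(\lambda)$.

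The algebra $\End\nabla(\lambda)$ is local with residue ring $\End L(\lambda)$, so its finite dimensional modules have dimension divisible by $d:=\dim\End L(\lambda)$. By Lemma~\ref{LemExt}(3) we therefore have a homomorphism
$$\chi:K_0(\bC)\to\mZ,\qquad [X]\mapsto \frac1d\sum_i(-1)^i\dim\Ext^i(X,\nabla(\lambda)).$$
All weights of $\Psi^{-1}\nabla(\lambda)$ are $\le'\lambda$. Hence
$$\Ext^i(\Delta'(\lambda),\nabla(\lambda))\simeq\Ext^i(\Psi^{-1}\nabla(\lambda),\nabla'(\lambda))$$
has dimension $d\,m(\lambda)$ for $i=0$, and vanishes for $i>0$ by Lemma~\ref{LemExt}(1). So $m(\lambda)=\chi([\Delta'(\lambda)])$. As in \cite[Lemma~3]{MPW}, the class $[\Delta'(\lambda)]=[\nabla'(\lambda)]=m'(\lambda)[\overline\nabla{}'(\lambda)]$ is divisible by $m'(\lambda)$, and hence so is $m(\lambda)$.
\end{proof}

We do not know whether interval finiteness and finite length of the costandard objects are needed in this theorem.

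\section{Flags and tilting objects}\label{SecTilt}
From now on $k$ is algebraically closed.

\subsection{An intrinsic description of flags}
Let $(\bC,\Psi)$ be as in \ref{FL}, and assume that all $I(\lambda)$ belong to $\bC$. In this section highest weight orders are interval finite, so that they make $\bC$ an essentially finite highest weight category as in \cite{BS,Hi}. An object is {\bf tilting} if it has a $\Delta$-flag and a $\nabla$-flag.

\begin{theorem}\label{ThmTilt}
Let $X\in\bC$ have finite projective dimension.
\begin{enumerate}
\item For every highest weight order, $X$ has a $\Delta$-flag if and only if $\Ext^i(X,\Psi X)=0$ for all $i>0$.
\item If $X$ is tilting for one highest weight order, then it is tilting for all of them.
\end{enumerate}
In particular, two structures whose tilting objects have finite projective dimension have the same tilting objects.
\end{theorem}

We will see in \ref{ExTilt} that the assumption on the projective dimension cannot be omitted.

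\subsubsection{}\label{Facts} Fix a highest weight order. Then $\Delta(\lambda)$ is the largest quotient with weights $\le\lambda$ of the projective cover $\Psi I(\lambda)$ of $L(\lambda)$, and $\Psi\Delta(\lambda)\simeq\nabla(\lambda)$. Besides Lemma~\ref{LemExt}(2), we use the following standard facts, see \cite[\S 3]{BS}.
\begin{enumerate}
\item[(a)] We have $\dim\Hom(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}$.
\item[(b)] We have $\Ext^1(\Delta(\lambda),\Delta(\mu))=0$ unless $\mu>\lambda$. So a $\Delta$-flag can be rearranged such that the labels in a given upwards closed set form a subobject.
\item[(c)] An object $X$ has a $\Delta$-flag if and only if $\Ext^1(X,\nabla(\nu))=0$ for all $\nu$.
\end{enumerate}

For finite categories the following proposition is due to Mazorchuk and Ovsienko \cite{MO}. Their argument with bounded complexes of tilting objects is also the basis of \cite{Hi}. Such complexes need not be available here, so we argue with flags only.

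\begin{prop}\label{PropMO}
Take $X\in\bC$ and $t\ge1$. If $\Ext^{2t}(X,\Psi X)=0$ and $\Ext^{t+1}(X,\nabla(\nu))=0$ for all $\nu$, then $\Ext^t(X,\nabla(\nu))=0$ for all $\nu$.
\end{prop}
\begin{proof}
Since $\Psi$ turns projective resolutions into injective ones, we can replace $X$ by its $(t-1)$th syzygy and assume $t=1$. Write $X=P/K$ with $P$ projective. By (c), $K$ has a $\Delta$-flag. Each $\nu$ with $\Ext^1(X,\nabla(\nu))\neq0$ is one of its labels, by (a). Assume that such $\nu$ exist, and let $\mu$ be a maximal one.

Let $K_0\subset K$ be the part of the flag with labels $>\mu$. Setting $F:=P/K_0$ and $G:=K/K_0$ gives a short exact sequence
$$0\to G\to F\to X\to0.$$
For $\nu>\mu$, the functor $\Ext^1(-,\nabla(\nu))$ vanishes on $X$ and $G$, so also on $F$. For all other $\nu$, the group $\Ext^1(F,\nabla(\nu))$ is a quotient of $\Hom(K_0,\nabla(\nu))=0$. Thus $F$ has a $\Delta$-flag.

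By (b), $G$ has a subobject $G_0\simeq\Delta(\mu)^a$ such that $G/G_0$ has a $\Delta$-flag without labels $\ge\mu$. In particular $\mu\notin\wt(G/G_0)$. The cokernel of
$$\Hom(F,\nabla(\mu))\to\Hom(G,\nabla(\mu))\simeq\Hom(G_0,\nabla(\mu))\simeq k^a$$
is $\Ext^1(X,\nabla(\mu))\neq0$. So $G_0$ has a direct summand $V\simeq\Delta(\mu)$ on which all morphisms $F\to\nabla(\mu)$ vanish. Note that $G/V$ has a $\Delta$-flag.

The last two objects in $0\to\Psi X\to\Psi F\to\Psi G\to0$ have $\nabla$-flags. Hence $\Ext^1(F,\Psi F)=0$ and $\Ext^2(G/V,\Psi X)=0$. Together with $\Ext^2(X,\Psi X)=0$, this shows that all maps in
$$\Hom(F,\Psi G)\to\Ext^1(F,\Psi X)\to\Ext^1(G,\Psi X)\to\Ext^1(V,\Psi X)$$
are surjective. The last group is isomorphic to $\Ext^1(X,\nabla(\mu))\neq0$, and the composite factors through restriction to $\Hom(V,\Psi G)$. So some $f:F\to\Psi G$ has $f(V)\neq0$.

However, the composite of $f$ with $\Psi G\to\Psi G_0\simeq\nabla(\mu)^a$ vanishes on $V$. Therefore $f(V)$ lies in $\Psi(G/G_0)$, which does not have $\mu$ as a weight. As $V$ has simple top $L(\mu)$, we obtain $f(V)=0$, a contradiction.
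\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTilt}]
In (1), the vanishing is necessary by Lemma~\ref{LemExt}(2). If it holds, then descending induction from the projective dimension, using Proposition~\ref{PropMO}, gives $\Ext^1(X,\nabla(\nu))=0$ for all $\nu$. We conclude by \ref{Facts}(c).

By \ref{Facts}(c) and its dual, summands of tilting objects are tilting, so in (2) we may assume that $X$ is indecomposable. We recall why then $X\simeq\Psi X$. If $\lambda$ is a maximal weight of $X$, then $\Delta(\lambda)$ embeds into both tilting objects $X$ and $\Psi X$, with cokernels which have $\Delta$-flags. By Lemma~\ref{LemExt}(2), the identity of $\Delta(\lambda)$ extends to morphisms $X\to\Psi X$ and $\Psi X\to X$. Their composites are not nilpotent and hence are invertible. Now, for any other order, $X$ has a $\Delta'$-flag by (1), and so $X\simeq\Psi X$ also has a $\nabla'$-flag.
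\end{proof}

\section{Lower finite categories without duality}\label{SecNo}

\subsection{A criterion for uniqueness}
Let $(\bC,\le)$ be a lower finite highest weight category in the sense of \cite[Definition~3.1.2]{Co2}, with standard objects $\Delta(\lambda)$. We no longer assume a duality.

\subsubsection{}\label{Recip} We need three results from \cite{Co2}. By \cite[Lemma~3.1.7]{Co2}, for a finite ideal $\Omega\ni\mu$, the object $I_\Omega(\mu)$ has a $\nabla$-flag in which each $\nu\in\Omega$ occurs $[\Delta(\nu):L(\mu)]$ times. By \cite[Lemma~3.2.4]{Co2}, for finite ideals $\Theta\subset\Omega$, the quotient $\bC_\Omega/\bC_\Theta$ of the corresponding Serre subcategories is a highest weight category for the restricted order, whose (co)standard objects are the images of those of $\bC$. By \cite[Lemma~4.1.4]{Co2}, we can replace $\le$ by the equivalent {\bf essential order}, which is generated by the relations $\mu\le\lambda$ for $\mu\in\wt\Delta(\lambda)\cup\wt\nabla(\lambda)$.

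\begin{theorem}\label{ThmNo}
If $\le$ is the essential order, the following are equivalent.
\begin{enumerate}
\item Whenever $\lambda$ covers $\mu$, both $[\Delta(\lambda):L(\mu)]$ and $[\nabla(\lambda):L(\mu)]$ are non-zero.
\item The category $\bC$ and the categories $\bC_\Omega/\bC_\Theta$, for all finite ideals $\Theta\subset\Omega$, each have only one highest weight structure.
\end{enumerate}
In particular, the structure on $\bC$ is unique if $\wt\Delta(\lambda)=\wt\nabla(\lambda)$ for all $\lambda$.
\end{theorem}

The proof counts multiplicities in the manner of \cite[Theorem~2.1.1]{Co1} and \cite[Lemma~3.3]{Go}.

\begin{proof}
Assume (1) and let $\le'$ be any highest weight order on $\bC$. By Lemma~\ref{LemBasic}(3) we may assume that it is total. For $\kappa\in\Lambda$, let $\mu$ be the $\le'$-largest element of the finite set $\Omega:=\{\nu\mid\nu\le\kappa\}$. Then $I_\Omega(\mu)\subset\nabla'(\mu)$. If $\mu\neq\kappa$, some $\lambda\in\Omega$ covers $\mu$, and \ref{Recip} gives the contradiction
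$$1\;\ge\;[I_\Omega(\mu):L(\mu)]\;\ge\;1+[\Delta(\lambda):L(\mu)]\,[\nabla(\lambda):L(\mu)]\;\ge\;2.$$
Hence $\le'$ extends $\le$, and the two are equivalent by Lemma~\ref{LemBasic}(3). Condition (1) is inherited by the subquotients in (2), so the same argument applies to them.

Now assume that (1) fails for a cover $\mu<\lambda$. Since $\le$ is the essential order, exactly one of $a:=[\Delta(\lambda):L(\mu)]$ and $b:=[\nabla(\lambda):L(\mu)]$ is zero. Take $\Omega=\{\nu\mid\nu\le\lambda\}$ and $\Theta=\Omega\setminus\{\lambda,\mu\}$. In $\bC_\Omega/\bC_\Theta$ we have
$$\nabla(\mu)=L(\mu),\qquad I(\lambda)=\nabla(\lambda),\qquad I(\mu)/L(\mu)\simeq\nabla(\lambda)^a.$$
The opposite order $\lambda<'\mu$ gives $\nabla'(\lambda)=L(\lambda)$ and $\nabla'(\mu)=I(\mu)$, with $m'(\mu)=1+ab=1$. Moreover $Q'(\lambda)\simeq\nabla'(\mu)^b$, since either $b=0$, or $a=0$ and $L(\mu)$ is injective. So $\le'$ is a highest weight order, and it is not equivalent to $\le$ because $a+b>0$.
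\end{proof}

\section{Examples}\label{SecExam}

\subsection{Arbitrary posets}
Every poset $(\Lambda,\le)$ is the smallest order of a highest weight structure on a category with duality. Consider the quiver with one arrow in each direction between any two distinct comparable elements. In its path coalgebra, take the subcoalgebra spanned by the paths of length at most one and the paths $\kappa\to\nu\to\lambda$ with $\kappa<\nu>\lambda$. Reversing paths gives a duality on the finite dimensional comodules. The injective hull $I(\lambda)$ is spanned by the paths ending at $\lambda$, and $\nabla(\lambda)$ by the trivial path and the arrows $\mu\to\lambda$ with $\mu<\lambda$. Hence $Q(\lambda)\simeq\bigoplus_{\nu>\lambda}\nabla(\nu)$ and $\wt\nabla(\lambda)=\{\mu\mid\mu\le\lambda\}$.

For instance, for one infinite antichain placed above another, this structure is neither upper, lower nor essentially finite. It is unique by Corollary~\ref{CorPoset}.

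\subsection{Reversing a chain}
For $n\ge1$, let $R^\pm=k\oplus V^\pm$ be the graded algebra in which $V^\pm$ is an $n$-dimensional ideal of square zero in degree $\pm1$. Let $\bC$ be the category of finite dimensional graded modules over the commutative algebra $R^+\otimes R^-$. Its simple objects are labelled by their degree $i\in\mZ$. Dualising each graded component and exchanging $R^+$ with $R^-$ defines a duality.

The projective cover $P(i)$ is free of rank one. For the usual order on $\mZ$, its largest quotient with weights $\le i$ is $\Delta(i)=P(i)/V^+P(i)$, and $V^+P(i)\simeq\Delta(i+1)^n$. Applying the duality, we see that $\le$ is a highest weight order. By symmetry so is the opposite order $\le'$, and
$$[\nabla(i)]=[L(i)]+n[L(i-1)],\qquad[\nabla'(i)]=[L(i)]+n[L(i+1)].$$
For $n=1$ this is the principal block for $\mathfrak{gl}(1|1)$, where the failure of uniqueness is well known, see \cite{Co1,Hi}.

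\subsubsection{}\label{ExSharp} Given a poset $(\Lambda,\le)$ with a $\mZ$-chain, label the simple objects of $\bC$ by the chain, and add a copy of the category of finite dimensional vector spaces for every other element of $\Lambda$. Both $\le$ and the order whose only relations reverse the chain are highest weight orders, and their costandard objects differ at every element of the chain. This completes the proof of Corollary~\ref{CorPoset}.

\subsubsection{}\label{ExTilt} Take $n\ge2$. Up to shift, $\Delta(i)$ is $k\otimes R^-$ and $\nabla(i)$ is $(R^+)^\ast\otimes k$. Thus $T:=(R^+)^\ast\otimes R^-$ is tilting for $\le$. Objects with a $\Delta'$-flag are free over $R^+$, whereas $T$ is a sum of copies of the indecomposable non-free module $(R^+)^\ast$. So $T$ is not tilting for $\le'$. In general, therefore, neither the tilting objects nor the set of classes of costandard objects in $K_0(\bC)$ is an invariant of a category with duality.

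\subsection{Algebras without duality}
Let $A$ be a finite dimensional algebra given by a quiver with relations. We denote a path by its sequence of vertices. Call a vertex $v$ {\bf removable} if $e_vAe_v=k$ and multiplication $Ae_v\otimes e_vA\to A$ is injective. A total order on the vertices is a highest weight order if and only if each vertex is removable in the quotient of $A$ by the larger vertices, see \cite{CPS,DR}.

\subsubsection{} Reversibility in Theorem~\ref{ThmMain} cannot be weakened to symmetry of $\Ext^1$ between simple objects. Take the quiver $1\rightleftarrows0\rightleftarrows2$ with $101=202=102=0$. The non-zero paths ending at $2$ are $2,02$, and those starting there are $2,20,201,2010$. For the vertex $1$ they are $1,01,201,0201$ and $1,10$. In both cases all eight products are non-zero. So both vertices are removable, and in either quotient so is the other one. Hence $0<1<2$ and $0<2<1$ are highest weight orders. They are not equivalent, as $\Delta(2)$ has dimension $4$ and $2$ respectively.

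\subsubsection{} In view of Theorem~\ref{ThmNo}, one could expect that a structure which is not unique can always be changed by exchanging two neighbouring weights. For finite categories this would follow from \cite[Theorem~1.1]{Go}, which asserts that any two total highest weight orders are connected, through such orders, by adjacent transpositions. Both statements fail for the following algebra.

Take vertices $1,2,3,4,b,c$ and the ten arrows
$$21,\quad 23,\quad 43,\quad 1b,\quad 3b,\quad b1,\quad 2c,\quad 3c,\quad c2,\quad c4.$$
We set to zero all paths with $b$ or $c$ as an interior vertex, and impose
$$21b=23b,\qquad c23=c43,\qquad 43c=0.$$
The resulting algebra has dimension $24$, with basis
\begin{gather*}
1,\ 1b;\qquad b,\ b1,\ b1b;\qquad 3,\ 3b,\ 3c;\qquad 4,\ 43,\ 43b;\\
2,\ 21,\ 23,\ 2c,\ 23b,\ 23c;\qquad c,\ c2,\ c4,\ c21,\ c2c,\ c23,\ c23b.
\end{gather*}
The orders $4>3>2>1>b>c$ and $1>'b>'4>'3>'2>'c$ are highest weight orders. Indeed, the tables list bases of $Ae_v$ and $e_vA$ in the successive quotients, and in each table the products within the rows run exactly once through the above basis.
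$$\begin{array}{c|l|l}
v&Ae_v&e_vA\\\hline
4&4,\ c4&4,\ 43,\ 43b\\
3&3,\ 23&3,\ 3b,\ 3c\\
2&2,\ c2&2,\ 21,\ 2c\\
1&1,\ b1&1,\ 1b\\
b&b&b\\
c&c&c
\end{array}\qquad\qquad
\begin{array}{c|l|l}
v&Ae_v&e_vA\\\hline
1&1,\ b1,\ 21,\ c21&1,\ 1b\\
b&b,\ 3b,\ 43b&b\\
4&4,\ c4&4,\ 43\\
3&3,\ 23&3,\ 3c\\
2&2,\ c2&2,\ 2c\\
c&c&c
\end{array}$$
The two orders are not equivalent, as their standard modules at $4$ have different dimensions.

The essential order of the first has the covers $4>3$, $3>2$, $2>1$, $1>b$ and $2>c$. An adjacent transposition which leads out of the set of its linear extensions must exchange one of these five pairs. In each case the vertex which moves up is not removable in the relevant quotient. In the first three cases, multiplication kills the non-zero tensors $43\otimes3c$, $c2\otimes23$ and $21\otimes1b$, respectively. In the last two, the loops $b1b$ and $c2c$ survive. So no other structure can be reached from the first by adjacent transpositions.

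\begin{thebibliography}{MPW}

\bibitem[BS]{BS} J.~Brundan, C.~Stroppel: Semi-infinite highest weight categories. Mem. Amer. Math. Soc. 293 (2024), no.~1459.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott: Finite-dimensional algebras and highest weight categories. J. Reine Angew. Math. 391 (1988), 85--99.

\bibitem[Co1]{Co1} K.~Coulembier: The classification of blocks in BGG category $\mathcal O$. Math. Z. 295 (2020), 821--837.

\bibitem[Co2]{Co2} K.~Coulembier: Some homological properties of ind-completions and highest weight categories. J. Algebra 562 (2020), 341--367.

\bibitem[DR]{DR} V.~Dlab, C.M.~Ringel: Quasi-hereditary algebras. Illinois J. Math. 33 (1989), 280--291.

\bibitem[Go]{Go} Y.~Goto: Connectedness of quasi-hereditary structures. arXiv:2210.17104.

\bibitem[Hi]{Hi} S.~Hirota: On the uniqueness of tilting modules in essentially finite highest weight categories. arXiv:2612.05057.

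\bibitem[MO]{MO} V.~Mazorchuk, S.~Ovsienko: Finitistic dimension of properly stratified algebras. Adv. Math. 186 (2004), 251--265.

\bibitem[MPW]{MPW} V.~Mazorchuk, E.~Persson Westin: Essential orders on stratified algebras with duality and $\mathcal S$-subcategories in $\mathcal O$. J. Pure Appl. Algebra 226 (2022), 107083.

\end{thebibliography}

\end{document}
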